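# Learning to Price with Persuasion by Shifting Quantiles

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller posts a menu of qualities and prices, and also decides how much each buyer learns about her own value. Balcan, Pagare and Singh (2026) proved that $\widetilde O(K^3\bar q^3/\varepsilon^3)$ value samples suffice to come within $\varepsilon$ of the optimal revenue, where $\bar q$ is the highest quality and $K$ bounds the menu size. We give a short proof of the stronger bound $O(\bar q^2/\varepsilon^2)$. It rests on one observation: moving both ends of a quantile interval upward cannot lower its mean. Posterior means then need not be estimated, and the only concentration inequality used is that of Dvoretzky, Kiefer and Wolfowitz (DKW). We also reprove the original guarantee for the original algorithm, with explicit constants and without VC theory.

## 1 Introduction

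A platform often knows better than its customers how well a product will suit them. It can then earn revenue through what it discloses as well as through what it charges. In the model of Bergemann, Heumann and Morris (2026), the seller commits to a public menu and to a signal about each buyer's value. The buyer then purchases according to her posterior mean.

Balcan, Pagare and Singh (2026), henceforth BPS, ask how many samples a seller needs if she does not know the prior. The difficulty is that buyers do know it. A scheme fitted to data induces slightly wrong posterior means, and an arbitrarily small error can lose a sale. BPS discard rare signals, estimate the means of the others, and discount prices to absorb the error. Their estimate combines an empirical Bernstein bound for function classes, a covering bound through pseudo-dimension, and the Goldberg–Jerrum theorem.

We arrange instead that every error is in the seller's favor.

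| Result | Algorithm | Samples | Probabilistic tools |
|---|---|---|---|
| BPS, Theorem 2 | ERM | $\widetilde O(K^3\bar q^3/\varepsilon^3)$ | variance-sensitive uniform convergence |
| Theorem 2 here | Shade and Shift | $O(\bar q^2/\varepsilon^2)$ | DKW |
| Theorem 3 here | ERM | $\widetilde O(K^3\bar q^3/\varepsilon^3)$ | binomial tails, union bound |

*Table 1: Sample bounds for arbitrary priors and constant failure probability.*

Our contributions are as follows.

1. We prove the sample bound of BPS in a stronger form, from two short deterministic lemmas and DKW. The learner has no discount and no special treatment of rare signals.
2. The theorem of BPS also asserts that their particular algorithm succeeds. We derive this statement, including its optimization-error term, from the same two lemmas and a binomial tail bound.
3. Shifting quantiles also gives a brief analysis of their additive approximation scheme.

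### 1.1 Related Work

The economic model adds Bayesian persuasion (Kamenica and Gentzkow, 2011) to the screening problem of Mussa and Rosen (1978). The closest work is BPS, whose proof is the only earlier one we know. From them we take the quantile form of the objective, the randomization at atoms, the deletion of low-margin items, and the dynamic program. The discounting step in Theorem 3 is also theirs.

Optimizing against a pessimistic empirical distribution is an established technique in auction learning. See Roughgarden and Schrijvers (2016), and especially the dominated empirical distribution of Guo, Huang and Zhang (2019), which builds on Devanur, Huang and Psomas (2016). In those settings a bidder's type does not depend on the prior. Here it does, and our addition is the shift of the signal boundaries that controls this dependence. Li and Lin (2024) perturb general signaling schemes to tolerate an estimated prior, under regularity assumptions. Our Lemma 3 is the case of intervals in the theory of relative approximations (Li, Long and Srinivasan, 2001; Har-Peled and Sharir, 2011), and we prove it directly.

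## 2 Problem Setup and Preliminaries

The buyer's value $v\in[0,1]$ has an arbitrary CDF $F$. A quality $q\in[\underline q,\bar q]$, with $\underline q>0$, costs the seller $c(q)\ge0$, where $c$ is convex and nondecreasing. Put $K=\lfloor\bar q/\underline q\rfloor$.

The seller commits to a signaling scheme $\pi(\cdot\mid v)$ and a finite menu of items $(q,p)$. Declining to buy counts as the item $(0,0)$, with $c(0)=0$. The *margin* of an item is $p-c(q)$. A buyer with posterior mean $\mu$ chooses an item maximizing $\mu q-p$ and breaks ties in the seller's favor. We write $Rev(x;F)$ for the expected margin of a menu and scheme $x$, and $Rev^*(F)$ for its supremum.

For a CDF $G$, let $Q_G(u)=\min\{v\in[0,1]:G(v)\ge u\}$. The mean value on the quantile interval from $a$ to $b$ is

$$\mu_G(a,b)=\int_0^1Q_G\big((1-z)a+zb\big)\,dz,\qquad 0\le a\le b\le1. \tag{1}$$

By inspection, **$\mu_G(a,b)$ is nondecreasing in $a$, in $b$, and in the function $Q_G$.**

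**Definition 1.** A *plan* $y=(t,q)$ consists of cutoffs $0\le t_0\le\dots\le t_K=1$ and qualities $\underline q\le q_1\le\dots\le q_K\le\bar q$, with $q_0=0$. Signal $k\ge1$ pools the quantiles between $t_{k-1}$ and $t_k$. Signal $0$ pools those below $t_0$ and recommends not buying.

Under a prior $G$, the means and prices of a plan are

$$\theta_k=\mu_G(t_{k-1},t_k),\qquad p_k=\sum_{j=1}^k\theta_j(q_j-q_{j-1}).$$

At mean $\theta_k$, moving from item $j-1$ to item $j$ gains $(\theta_k-\theta_j)(q_j-q_{j-1})$. Since the $\theta_j$ are nondecreasing, item $k$ is a best choice at $\theta_k$. The plan's value is

$$
\begin{aligned}
V(y;G)&=\sum_{k=1}^K(t_k-t_{k-1})\big(p_k-c(q_k)\big)\\
&=\sum_{k=1}^K(1-t_{k-1})\Big[\theta_k(q_k-q_{k-1})-\big(c(q_k)-c(q_{k-1})\big)\Big].
\end{aligned}\tag{2}
$$

Like BPS, we start from the following structural result.

**Theorem 1** (Bergemann, Heumann and Morris). *For every prior $G$, $Rev^*(G)=\sup_yV(y;G)$.*

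Its original version assumes a positive density. For completeness, Appendix B proves it for all priors.

## 3 Sample Complexity with Value Samples

Our learner first *shades* the empirical distribution by moving its top $\eta$ mass to zero, and computes prices for the result. It then *shifts* every signal boundary up by $\eta$.

To *prune* a menu listed in order of quality, starting from $(0,0)$, delete every item whose margin is smaller than that of an earlier item. The randomized quantile $u_{\widehat F}$ in line 4 is defined in Section 3.1.

> **Algorithm 1: Shade and Shift**
>
> **Input:** an estimate $\widehat F$ of the prior and a radius $\eta>0$.
>
> 1. Set $G=\min\{\widehat F+\eta,1\}$ on $[0,1]$.
> 2. Find a plan $y=(t,q)$ with $V(y;G)\ge Rev^*(G)-\varepsilon_{\rm OPT}$.
> 3. Price the plan under $G$, prune the menu, and post it.
> 4. Send each buyer the least $k\in\{0,\dots,K\}$ with $u_{\widehat F}<t_k+\eta$.

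**Theorem 2.** *If $\|\widehat F-F\|_\infty\le\eta$, the output $x$ of Algorithm 1 satisfies*

$$Rev(x;F)\ge Rev^*(F)-4\bar q\eta-\varepsilon_{\rm OPT}.$$

*In particular, let $\varepsilon>0$, $\delta\in(0,1)$ and $\eta=\varepsilon/(4\bar q)$, and let $\widehat F$ be the empirical CDF of*

$$n=\left\lceil\frac{8\bar q^2}{\varepsilon^2}\ln\frac2\delta\right\rceil$$

*i.i.d. samples. Then $Rev(x;F)\ge Rev^*(F)-\varepsilon-\varepsilon_{\rm OPT}$ with probability at least $1-\delta$.*

No revenue exceeds $\bar q$, so we may assume $\varepsilon\le\bar q$. Theorem 2 therefore implies the sample bound of BPS.

Their own algorithm, which we call ERM, has parameters $\tau$ and $\rho$ and works as follows.

- (i) For the empirical CDF $\widehat F$, find a partition into nonempty quantile cells and an incentive-compatible direct menu, indexed as in Definition 1, with revenue at least $Rev^*(\widehat F)-\varepsilon_{\rm OPT}$.
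- (ii) If $\varepsilon_{\rm OPT}>0$, prune, and reassign to each signal the item its recipient now chooses.
- (iii) Send the index of the cell containing $u_{\widehat F}$, but merge the signals $k\ge1$ with $t_k-t_{k-1}<\tau$ into one null signal.
- (iv) Post the prices $p_k-k\rho$.

**Theorem 3** (Theorem 2 of BPS, with explicit constants). *Let $0<\varepsilon\le\bar q$ and $\delta\in(0,1)$, and set*

$$\tau=\frac{\varepsilon}{12K\bar q},\qquad\rho=\frac{\varepsilon}{2K},\qquad n=\left\lceil\frac6{\tau^3}\ln\frac{162}{\tau^4\delta}\right\rceil.$$

*With probability at least $1-\delta$, the output $x$ of ERM on $n$ samples satisfies $Rev(x;F)\ge Rev^*(F)-\varepsilon-\varepsilon_{\rm OPT}$.*

### 3.1 Randomized Quantiles

To handle atoms, the seller privately draws $\xi$ uniformly from $[0,1]$, independently of $v$. For a CDF $G$, define

$$u_G=u_G(v,\xi)=(1-\xi)\,G(v^-)+\xi\,G(v).$$

This is the standard distributional transform: if $v\sim G$, then $u_G$ is uniform and $v=Q_G(u_G)$ almost surely (Rüschendorf, 2009). Two further properties are immediate:

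- $u_G$ is nondecreasing in the lexicographic order on $(v,\xi)$.
- $|u_G-u_H|\le\|G-H\|_\infty$ for any two CDFs $G,H$.

Sending the index of the cell $[t_{k-1},t_k)$ that contains $u_{\widehat F}$, with the last cell closed, is the value-space rule of BPS.

### 3.2 Key Ingredients in the Analysis

The first lemma says that, after pruning, a more optimistic buyer is never less profitable.

**Lemma 1.** *Let $(q_k,p_k)_{k=0}^K$ be a menu with $(q_0,p_0)=(0,0)$ and nondecreasing qualities. Suppose that item $k\ge1$ is a best choice at mean $\theta_k$, where $\theta_1\le\dots\le\theta_K$. Let $r(\mu)$ be the margin the pruned menu collects at mean $\mu$. Then $r:[0,1]\to[0,\bar q]$ is nondecreasing, and $r(\theta_k)\ge p_k-c(q_k)$.*

The second says that shading is cheap.

**Lemma 2.** *If $G\le F+\beta$ pointwise, with $\beta\ge0$, then $Rev^*(G)\ge Rev^*(F)-\beta\bar q$.*

In Algorithm 1, shading makes the true values larger than planned, and shifting makes the true cutoffs larger than planned. By (1), every posterior mean is then at least its planned value, however rare the signal. By Lemma 1, the only loss comes from buyers who fall below a raised cutoff. Summed over all cutoffs, this loss telescopes, which is why $K$ disappears. Appendix A gives the proofs.

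## 4 Additive FPTAS for Revenue Maximization

The same monotonicity shows that line 2 of Algorithm 1 can be carried out efficiently.

**Proposition 1.** *Let $1/h$ be a positive integer. The best plan with cutoffs in $h\mathbb Z$ and qualities in $\underline q+h\mathbb Z$ has value at least $Rev^*(G)-(\bar q+1)h$. For discrete $G$, given access to $c$, it can be found in time polynomial in $K$, $\bar q$, $1/h$ and the support size.*

*Proof.* Take any plan and round its cutoffs up. No $\theta_k$ falls, and each $1-t_{k-1}$ falls by at most $h$, so (2) falls by at most $h\bar q$. Next round the qualities down. Costs do not rise, and each price $p_k=\theta_kq_k-\sum_{j<k}(\theta_{j+1}-\theta_j)q_j$ falls by at most $h$. Theorem 1 now gives the bound.

The $k$th term of (2) depends only on $(t_{k-1},q_{k-1})$ and $(t_k,q_k)$. The best grid plan is therefore a longest path through the states $(k,t_k,q_k)$, as in the dynamic program of BPS. ∎

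## 5 Conclusion

The seller does not need accurate posterior means. She needs only to know that they are not too low, and she can ensure this by moving the signal boundaries. An error of $\eta$ in the CDF then costs at most $4\bar q\eta$ in revenue, for every prior and every menu size.

# Appendix

Sections A.1–A.3 prove Theorem 2. Sections A.4 and A.5 are needed only for the statement about ERM. Appendix B proves the background Theorem 1.

## A Sample Complexity with Value Samples

### A.1 Proof of Theorem 2

Fix $\widehat F$ with $\|\widehat F-F\|_\infty\le\eta$, so that $F\le G\le F+2\eta$. For a buyer with $v\sim F$, let $s_k=\Pr(u_{\widehat F}<t_k+\eta)$ be the probability that her signal is at most $k$. Since $u_F$ is uniform and $|u_{\widehat F}-u_F|\le\eta$,

$$t_k\le s_k\le t_k+2\eta.$$

The events $\{u_{\widehat F}<t_k+\eta\}$ and $\{u_F<s_k\}$ are initial segments of the same total order on $(v,\xi)$, so one contains the other. They have equal probability, so they coincide almost surely. Thus signal $k\ge1$ pools the true quantiles between $s_{k-1}$ and $s_k$. By (1) and $Q_F\ge Q_G$, its posterior mean is

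$$\mu_F(s_{k-1},s_k)\ge\mu_G(t_{k-1},t_k)=\theta_k.$$

Put $r_0=0$ and $r_k=r(\theta_k)$. By Lemma 1, signal $k$ yields a margin of at least $r_k$, and $0=r_0\le\dots\le r_K\le\bar q$. Summing by parts,

$$
\begin{aligned}
Rev(x;F)&\ge\sum_{k=1}^K(1-s_{k-1})(r_k-r_{k-1})\\
&\ge\sum_{k=1}^K(1-t_{k-1})(r_k-r_{k-1})-2\eta\bar q\\
&=\sum_{k=1}^K(t_k-t_{k-1})\,r_k-2\eta\bar q\;\ge\;V(y;G)-2\eta\bar q.
\end{aligned}
$$

By line 2 and Lemma 2, $V(y;G)\ge Rev^*(F)-2\eta\bar q-\varepsilon_{\rm OPT}$. This proves the first claim.

The second follows from the DKW inequality (Massart, 1990): for every $F$, the empirical CDF of $n$ samples satisfies $\Pr(\|\widehat F-F\|_\infty>\eta)\le2e^{-2n\eta^2}$. ∎

### A.2 Proof of Lemma 1

The surviving margins start at $0$ and are nondecreasing in the index, so $r(\mu)$ is the margin of the last best item at $\mu$. If a buyer weakly prefers an item to an earlier one, so does every buyer with a larger mean. Hence the last best item moves up with $\mu$, and $r$ is nondecreasing and nonnegative. No buyer pays more than $\bar q$, so $r\le\bar q$.

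Given $k$, let $j\le k$ be the last surviving index. Its margin is at least that of item $k$. If $j=0$, this gives $p_k-c(q_k)\le0\le r(\theta_k)$. Otherwise item $j$ is still a best choice at $\theta_j$, so

$$r(\theta_k)\ge r(\theta_j)\ge p_j-c(q_j)\ge p_k-c(q_k).\qquad∎$$

### A.3 Proof of Lemma 2

The hypothesis gives $Q_G(u+\beta)\ge Q_F(u)$ for $u\le1-\beta$. Take any plan and replace each cutoff $t$ by $t'=\min\{t+\beta,1\}$. The cost terms in (2) do not increase. For consecutive cutoffs $a\le b$, we claim that

$$(1-a')\,\mu_G(a',b')\ge(1-a)\,\mu_F(a,b)-\beta. \tag{3}$$

If $b\le1-\beta$, then $\mu_G(a',b')\ge\mu_F(a,b)$ and $a'=a+\beta$, which gives (3). Otherwise $b'=1$, and the left side equals

$$\int_{a'}^1Q_G\;\ge\;\int_a^1Q_F-\beta\;=\;(1-a)\,\mu_F(a,1)-\beta,$$

which again gives (3). Multiply (3) by $q_k-q_{k-1}$ and sum over $k$. The new plan's value under $G$ is at least the old plan's value under $F$ minus $\beta\bar q$. Theorem 1 finishes the proof. ∎

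### A.4 Proof of Theorem 3

Write $F(I)$ for the probability of a set $I$ under $F$. We work on the event of the following lemma.

**Lemma 3.** *Let $\tau\in(0,1]$ and $n\ge6\tau^{-3}\ln(162/(\tau^4\delta))$. With probability at least $1-\delta$, every interval $I$ satisfies*

$$|\widehat F(I)-F(I)|\le\tau F(I)+\tau^2. \tag{4}$$

**Margins.** After step (ii), the margins $r_k=p_k-c(q_k)$ satisfy $0=r_0\le r_1\le\dots\le\bar q$, and the revenue under $\widehat F$ has not fallen. For $\varepsilon_{\rm OPT}>0$ this is Lemma 1. For $\varepsilon_{\rm OPT}=0$, we already have $r_k=r(\theta_k)$, since otherwise pruning would beat the optimum. Let $\hat w_k=t_k-t_{k-1}$. By (4), $\widehat F\le F+2\tau$, so Lemma 2 gives

$$\sum_{k\ge1}\hat w_kr_k\ge Rev^*(F)-2\tau\bar q-\varepsilon_{\rm OPT}. \tag{5}$$

**Posterior means.** Call a signal $k\ge1$ *good* if $\hat w_k\ge\tau$, and fix one. For each $\xi$, the values that receive it form an interval $I_\xi$. Its probability and first moment under $F$ are

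$$w_k=\mathbb E_\xi F(I_\xi),\qquad m_k=\mathbb E_\xi\int_0^1F\big(I_\xi\cap(z,1]\big)\,dz.$$

The same formulas under $\widehat F$ give $\hat w_k$ and $\hat m_k$. Averaging (4), and using $m_k\le w_k$, shows that $|w_k-\hat w_k|$ and $|m_k-\hat m_k|$ are both at most $e:=\tau w_k+\tau^2$.

Now $e\le\tau(\hat w_k+e)+\tau\hat w_k$ and $\tau\le1/12$, so $e\le3\tau\hat w_k$. Therefore

$$w_k\ge(1-3\tau)\hat w_k,\qquad\left|\frac{m_k}{w_k}-\frac{\hat m_k}{\hat w_k}\right|\le\frac{2e}{\hat w_k}\le6\tau=\frac\rho{\bar q}.$$

**Revenue.** Under $\widehat F$ and the undiscounted prices, the recipient of a good signal $k$ weakly prefers item $k$ to every item $j<k$. Passing to $F$ changes this comparison by at most $\rho$, while the discount improves it by $(k-j)\rho\ge\rho$. So some item of index at least $k$ is a best choice, and she yields at least $r_k-K\rho$. Every other buyer yields at least $-K\rho$. The signals $k\ge1$ that are not good have total empirical mass at most $K\tau$. Hence

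$$Rev(x;F)\ge\sum_{k\text{ good}}w_kr_k-K\rho\ge\sum_{k\ge1}\hat w_kr_k-(3+K+6K)\,\tau\bar q.$$

By (5), the total loss is at most $(7K+5)\tau\bar q+\varepsilon_{\rm OPT}\le\varepsilon+\varepsilon_{\rm OPT}$. ∎

### A.5 Proof of Lemma 3

Write the samples as $Q_F(U_i)$ with $U_i$ independent and uniform. Preimages of intervals under $Q_F$ are intervals, so it suffices to treat uniform $F$.

For a fixed interval of length $p$ and empirical mass $\hat p$, Bernstein's inequality states that

$$\Pr(|\hat p-p|>d)\le2\exp\left(-\frac{nd^2}{2p+2d/3}\right).$$

Take $d=\tau p+\tau^2/2$. The denominator is at most $3d/\tau$, so the probability is at most $2e^{-n\tau^3/6}$.

Let $N=\lceil8/\tau^2\rceil\le9/\tau^2$. A union bound covers the at most $N^2$ intervals with endpoints in $\frac1N\mathbb Z$, with failure probability at most $\delta$. Almost surely no sample is a grid point. Up to endpoints, any interval lies between two grid intervals, the inner one possibly empty, whose lengths are within $2/N$ of its own. This adds at most $(1+\tau)\,2/N\le\tau^2/2$ to the error, giving (4). ∎

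## B Proof of Theorem 1

The idea of pooling adjacent signals together with their qualities is due to Bergemann, Heumann and Morris.

A plan implemented through $u_G$ earns at least $V(y;G)$, so $Rev^*(G)\ge\sup_yV(y;G)$.

Conversely, take any menu and scheme, and merge signals that lead to the same item. Index the purchased qualities as $q_1<\dots<q_\ell$, with probabilities $w_k>0$ and posterior means $\mu_k$. Put $\Delta_k=q_k-q_{k-1}$ and $S_k=\sum_{j\ge k}w_j$. Incentive compatibility gives $\mu_1\le\dots\le\mu_\ell$ and $p_k-p_{k-1}\le\mu_k\Delta_k$. So the revenue is at most

$$\Phi=\sum_kS_k\mu_k\Delta_k-\sum_kw_kc(q_k).$$

For $1\le k<\ell$, let $\lambda=w_{k+1}/(w_k+w_{k+1})$. Suppose that $\Delta_k\ge(1-\lambda)\Delta_{k+1}$. Merge signals $k$ and $k+1$ and give them their average quality $q_k+\lambda\Delta_{k+1}$. By convexity the cost does not rise. Use $\lambda S_k+(1-\lambda)S_{k+2}=S_{k+1}$ and $\mu_{k+2}\ge\mu_{k+1}$, where terms with index $\ell+1$ are absent. The first sum in $\Phi$ then grows by at least

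$$\lambda S_k(\mu_{k+1}-\mu_k)\big(\Delta_k-(1-\lambda)\Delta_{k+1}\big)\ge0.$$

Repeat until no such $k$ remains. At that point,

$$\frac{\Delta_k}{w_k}<\frac{\Delta_{k+1}}{w_k+w_{k+1}}\qquad(1\le k<\ell).$$

This has two consequences. First, the increments $\Delta_k$ increase from $\Delta_1\ge\underline q$, so $\ell\le K$. Second, $\phi_k=S_k\Delta_k/w_k$ is increasing, because $S_k/(w_k+w_{k+1})\le S_{k+1}/w_{k+1}$. With $\phi_0=0$,

$$\sum_kS_k\mu_k\Delta_k=\sum_k(\phi_k-\phi_{k-1})\,\mathbb E\big[v\,\mathbf 1\{\text{signal}\ge k\}\big].$$

Among events of probability $S_k$, the top $S_k$ quantiles maximize the expectation on the right. The plan with cutoffs $t_{k-1}=1-S_k$ attains all these maxima at once and has the same cost. After padding it with empty signals to length $K$, we obtain a plan $y$ with $V(y;G)\ge\Phi$. ∎
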